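# Can a p-Hacked Literature Correct Itself?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately an effect can be learned from $N$ published papers when both the form of p-hacking and the publication rule are unknown. Researchers search over any number of arbitrarily correlated normal estimates and may manipulate what they find. With a fixed null hypothesis, no method is uniformly consistent. With a movable null and two-sided, monotone behavior, the minimax mean squared error is asymptotically $\pi/2$ times that of an honest literature that publishes everything. Testing each paper against a running consensus attains this bound and yields valid confidence intervals. When only significant results are published, the exact constant depends on the false-positive rate, and it is below one if and only if that rate is below about 76%. A randomized version of the rule keeps the parametric rate under one-sided selection and fully adaptive search.

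## 1 Introduction

Journals favor significant results, and researchers respond by searching for them. Cai, Pernoud and Xu (2026) show that the two distortions interact. In their model, researchers redraw independent estimates and manipulate them at a cost, and the resulting p-hacking can either increase or reduce publication bias. They read the second possibility as a hint that science may correct itself, and they close by asking for publication policies that keep research credible.

In their model, however, some bias always remains. Removing it requires knowing the form of p-hacking, the form of selection and the distribution of effects. This paper asks whether a literature can reach the truth when nobody knows how its papers were hacked or selected, and if so, how fast.

The answer turns on the null hypothesis. I leave researchers free to search and journals free to demand significance. The only change is that significance is measured against a value that can be revised. There are four main results.

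Theorem 1 isolates a feature of published results that survives p-hacking. Suppose that the two directions are treated alike, and that higher estimates never lead to a less positive claim. Then a published estimate lies on the correct side of the null at least as often as an honest, unselected estimate does. This holds for any number of specifications and any correlation among them.

Theorem 2 shows that, in the worst case, each null hypothesis reveals only one bit about the effect, however many papers test it. To reach the parametric rate, order $\log N$ revisions of the null are necessary and sufficient.

Theorem 3, the central result, gives the exact minimax risk. It is attained by testing each paper against the current consensus and then moving the consensus a small step in the direction the paper reports. Unknown p-hacking and selection together cost a factor of $\pi/2$ in variance, or 57% more papers. If only significant results appear and p-hacking leaves the false-positive rate below about 76%, the literature is more accurate per published paper than an honest one that publishes everything.

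Theorem 4 drops both restrictions on behavior. If the null and its orientation are randomized and concealed until acceptance, the parametric rate holds for arbitrary strategies and publication rules. The only requirement is that large effects leave a trace in the direction of what is published.

Section 2 describes the setting. Section 3 treats two-sided selection and Section 4 general selection. Section 5 concludes, and the Appendix contains all proofs.

### 1.1 Related Literature

First, the paper relates to work on correcting published estimates. Andrews and Kasy (2019) allow general selection but no p-hacking. Mathur (2024) and Cai, Pernoud and Xu (2026) allow specific forms of p-hacking under parametric assumptions. Faridani (2025) shows that some p-hacking is undetectable, and Biau (2026) shows that repeated searches over correlated normal estimates can agree on a wrong value. McCloskey and Michaillat (2024) adjust critical values for a given model of search. The guarantees here require no knowledge of the search technology, and the instrument is the null itself.

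Second, testing against the current estimate is not a new idea. De Winter and Happee (2013) simulate it without p-hacking and find that selective publication can improve accuracy, a conclusion disputed by van Assen et al. (2014). Frankel and Kasy (2022) show that results which move current beliefs are the most valuable to publish. To my knowledge, no earlier work proves that such a rule withstands unknown p-hacking or finds the best attainable accuracy.

Third, Di Tillio, Ottaviani and Sørensen (2021) show that the largest of several independent normal observations is more informative than a random one. Theorem 1 is a result in that spirit for arbitrary correlation and a broad class of strategies. Its proof combines Gaussian isoperimetry with a Lipschitz property of increasing events that is familiar in percolation theory (see Muirhead, 2023).

Finally, the updating rule is a Robbins and Monro (1951) recursion. Kipnis and Duchi (2022) obtain the constant $\pi/2$ for honest one-bit measurements with known noise, and I follow their use of the van Trees inequality. The contribution of Theorem 3 is to show that a one-bit experiment is exactly the worst case of p-hacking and selection, even when behavior changes adversarially over time. The upper bound in Theorem 2 adapts noisy binary search (Karp and Kleinberg, 2007). Theorem 4 borrows dithering from signal quantization and concealment from blind analysis (MacCoun and Perlmutter, 2015).

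## 2 Setting

A literature studies an effect $\theta\in[-L,L]$. Let $\Phi$ and $\phi$ denote the standard normal distribution function and density. The $n$-th paper is produced as follows.

1. **(Null)** A null value $m=m_n$ is announced.

2. **(Estimates)** A researcher arrives with a finite or infinite menu of specifications. Specification $a$ yields
$$X_a=\theta+\langle v_a,W\rangle,\qquad |v_a|\le\sigma,$$
where $W$ is a fresh standard normal vector of any finite dimension. Write $Y=(X_a-m)_a$.

3. **(p-Hacking)** As a function of $Y$, the researcher either abandons the project or submits an estimate $\hat X\neq m$ with a standard error. The report need not be one of the $X_a$.

4. **(Publication)** The report is published with a probability that depends on its test statistic. If nothing is published, another researcher arrives and steps 2–4 repeat.

The bounds $L$ and $\sigma$ are known. Step 2 covers every finite family of unbiased, jointly normal estimates with variances at most $\sigma^2$. Normal heterogeneity across studies is covered by letting one coordinate of $W$ enter all specifications equally.

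**Types and environments.** A *type* consists of a menu, a strategy and a publication rule. Its *signed publication probability* is
$$q(Y)=\operatorname{sgn}(\hat X-m)\cdot\mathbb P(\text{publication}\mid Y),$$
with $q=0$ for an abandoned project. At each stage, types are drawn independently from a population, which also accommodates mixed strategies. An *environment* specifies these populations. They may depend on $n$, $\theta$, $m_n$ and the whole past. All maps are measurable, and each population publishes with positive probability.

**Policies.** A *policy* chooses each null, and a final estimate $\hat\theta_N\in[-L,L]$, from the published reports and private randomization. It observes neither the environment nor unpublished work. Let $D_n=\operatorname{sgn}(\hat X_n-m_n)$ be the direction of the $n$-th published paper.

**Assumptions on behavior.** Section 3 imposes two conditions on every type.

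**Assumption 1 (Two-sidedness).** $q(-y)=-q(y)$.

**Assumption 2 (Monotonicity).** If $y_a\le y'_a$ for all $a$, then $q(y)\le q(y')$.

These conditions hold in the standard models of p-hacking. Consider a finite menu with test statistics $Z_a=Y_a/\sigma_a$, for $a=1,\dots,n^*$ and constants $\sigma_a>0$. A *threshold search* is described by numbers $h>0$ and $h_1,\dots,h_{n^*-1}\in[h,\infty]$. The researcher inspects the specifications in order and stops at the first $j$ with $\max_{a\le j}|Z_a|\ge h_j$, or at $j=n^*$. She submits the most extreme result she has seen, with its sign unchanged. After any manipulation, it is significant if and only if its original $|Z_a|$ is at least $h$. Exact ties between signs lead to abandonment.

**Proposition 1.** *Whatever the correlation among specifications, Assumptions 1 and 2 hold for:*

*(a) any threshold search, when significant results are published with probability one and others with probability $1/\delta\in[0,1]$;*

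*(b) reporting the largest $|Z_a|$, when the publication probability is any nondecreasing function of $|z|$.*

*Proof.* See Appendix A.1.

With critical value $t$, the case $h_j=h=t$ is stopping at the first significant result. It includes optional stopping over nested samples. Independent draws with $h<h_j<t$ give, up to null events, the optimal combination of fast and slow p-hacking in Cai, Pernoud and Xu (2026, Proposition 5).

**False positives.** The *level* of a type is $\mathbb P(q(Y)\ne0)$ when $\theta=m$. If only significant results are published, this is the false-positive rate after p-hacking. For $\alpha\in(0,1]$, let $\mathcal E_\alpha$ be the set of environments whose types satisfy Assumptions 1 and 2 and have level at most $\alpha$. The class $\mathcal E_1$ places no limit on the amount of p-hacking. Define
$$\tau_\alpha=\Phi^{-1}(1-\alpha/2),\qquad \kappa_\alpha=\frac{2\phi(\tau_\alpha)}{\alpha}.$$
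The constant $\kappa_\alpha$ decreases in $\alpha$, and $\kappa_1=\sqrt{2/\pi}$.

## 3 Two-Sided Selective Publication

### 3.1 The Direction of a Published Result

The magnitude of a hacked estimate can be arbitrarily misleading. Its direction obeys a sharp bound.

**Theorem 1.** *Fix an environment in $\mathcal E_\alpha$ and condition on the past and on $m_n$. If $x=|\theta-m_n|/\sigma>0$, the odds that the $n$-th paper falls on the same side of the null as $\theta$ are at least*
$$\frac{\Phi(x-\tau_\alpha)}{\Phi(-x-\tau_\alpha)}\ \ge\ e^{2\kappa_\alpha x}.$$
*If $x=0$, the two directions are equally likely.*

*Proof.* See Appendix A.2.

The first bound is attained by an honest researcher with one specification of variance $\sigma^2$, whose paper is published when it is significant at level $\alpha$. Thus, at a given false-positive rate, p-hacking never makes the direction less reliable. For $\alpha=1$, the probability of the wrong direction is at most $\Phi(-x)$, its value without p-hacking or selection.

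For intuition, note that raising $\theta$ by $r$ raises every specification by $r$. Moving the noise vector a distance $r/\sigma$ lowers no specification by more than $r$. The set of noise vectors that produce a positive claim therefore expands in every direction as $\theta$ rises. Among sets of a given Gaussian measure, half-spaces gain the least from such an expansion, and a half-space corresponds to a single honest test.

I will use the theorem in the form
$$\mathbb E\big[\operatorname{sgn}(\theta-m_n)D_n\mid\text{past}\big]\ \ge\ \tanh\!\big(\kappa_\alpha|\theta-m_n|/\sigma\big),\tag{1}$$
where $\operatorname{sgn}(0)=1$.

### 3.2 Benchmark: A Null That Rarely Moves

**Theorem 2.** *Fix $\alpha\in(0,1]$ and integers $k,N\ge1$.*

*(a) Every policy that never uses more than $k$ distinct nulls satisfies*
$$\sup_{\theta,\ \mathcal E_\alpha}\ \mathbb E(\hat\theta_N-\theta)^2\ \ge\ \frac{L^2}{3\cdot4^{k}}.$$

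*(b) Some such policy has worst-case mean squared error at most $C\,[(9/16)^k+1/N]$, where $C$ depends only on $L$ and $\sigma$.*

*Proof.* See Appendix A.3.

With $k=1$, part (a) says that no meta-analytic correction is uniformly consistent. The proof uses independent, identically distributed researchers who fabricate nothing. Each reports a real specification with its correct standard error, but the breadth of their searches varies so much that magnitudes become uninformative. The share of positive papers does not determine $\theta$ either, because it also depends on the unknown correlation among specifications.

### 3.3 Testing Against the Consensus

Let $\Pi$ denote projection onto $[-L,L]$. The *consensus rule* starts from $\hat\theta_0=0$ and sets
$$m_n=\hat\theta_{n-1},\qquad \hat\theta_n=\Pi\Big(\hat\theta_{n-1}+\frac{\sigma}{\kappa_\alpha\,n}\,D_n\Big).\tag{2}$$
With $\alpha=1$, the rule needs no information about the extent of p-hacking. Apart from the projection, it replaces each published estimate by $m_n\pm\sigma\sqrt{\pi/2}$ and takes the running mean.

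**Theorem 3.** *Fix $\alpha\in(0,1]$.*

*(a) There is a constant $C=C(L,\sigma,\alpha)$ such that, for every $N$, every $\theta$ and every environment in $\mathcal E_\alpha$, the consensus rule satisfies*
$$\big[\mathbb E(\hat\theta_N-\theta)^2\big]^{1/2}\le\frac{\sigma}{\kappa_\alpha\sqrt N}+\frac CN.$$

*(b) For every $z>0$, the consensus rule satisfies*
$$\limsup_{N\to\infty}\ \sup_{\theta,\ \mathcal E_\alpha}\ \mathbb P\Big(|\hat\theta_N-\theta|>\frac{z\,\sigma}{\kappa_\alpha\sqrt N}\Big)\le2\Phi(-z).$$

*(c) For every $N$, every policy satisfies*
$$\sup_{\theta,\ \mathcal E_\alpha}\ \mathbb E(\hat\theta_N-\theta)^2\ge\Big(\frac{N\kappa_\alpha^2}{\sigma^2}+\frac{\pi^2}{L^2}\Big)^{-1}.$$

*Hence the minimax mean squared error is $(1+o(1))\,\sigma^2/(\kappa_\alpha^2N)$. With no limit on p-hacking, it is $(1+o(1))\,\pi\sigma^2/(2N)$.*

*Proof.* See Appendix A.4.

By (1), each paper pushes the consensus toward the truth on average, and p-hacking of level at most $\alpha$ cannot weaken this push below the stated bound. At the truth, the two directions balance. Part (c) shows that reading the reported magnitudes, or choosing the nulls differently, cannot improve the asymptotic guarantee.

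An honest literature that publishes every estimate of variance $\sigma^2$ has mean squared error $\sigma^2/N$. The table gives the minimax risk relative to this benchmark.

| Level $\alpha$ | 0.05 | 0.25 | 0.50 | 0.61 | 0.762 | 1 |
|---|---|---|---|---|---|---|
| Relative risk $\kappa_\alpha^{-2}$ | 0.18 | 0.37 | 0.62 | 0.76 | 1.00 | 1.57 |

The ratio is below one exactly when $\alpha<\alpha^*$, where $\alpha^*\approx0.762$ solves $\kappa_\alpha=1$. For scale, Simmons, Nelson and Simonsohn (2011) reach a false-positive rate of 61% by combining four questionable practices.

Selection helps here because a significant departure from the consensus is unlikely to point the wrong way. p-Hacking erodes this benefit, and the worst-case damage depends only on the false-positive rate. The comparison is per published paper: honest researchers at level 0.05 run about twenty studies per paper, and their relative risk per study is about 3.7.

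## 4 General Selective Publication

### 4.1 Directional Bias

Researchers and editors may prefer one direction. Starting from an environment in $\mathcal E_\alpha$, let each type add a constant in $[-b,b]$ to all of its estimates, where $0\le b\le L$. Let it also multiply the publication probability on one side by a factor in $[1/\Gamma,1]$.

**Proposition 2.** *Over this class of environments, every policy has worst-case root mean squared error at least $b$. The consensus rule satisfies, almost surely,*
$$\limsup_{n\to\infty}|\hat\theta_n-\theta|\le b+\frac{\sigma\log\Gamma}{2\kappa_\alpha}.$$

*Proof.* See Appendix A.5.

Mild asymmetry therefore does limited harm, but moving the null cannot remove it. That takes a second instrument.

### 4.2 Randomized Nulls

Now drop Assumptions 1 and 2. At stage $n$, give each arriving researcher her own null $m=\hat\theta_{n-1}+U$ and an *orientation* $S$. Here $U$ is uniform on $[-R,R]$, $S$ is uniform on $\{-1,1\}$, and all draws are independent. She works with the oriented results $S(X_a-m)$, whose mean is $d=S(\theta-m)$.

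**Assumption 3 (Invariance).** Given $\theta$ and the past, the probabilities that an arriving researcher publishes a positive or a negative oriented result depend on $(S,m)$ only through $d$. Denote them by $P_+(d)$ and $P_-(d)$.

If $(S,m)$ is concealed from the researcher and the editor until acceptance, Assumption 3 holds for *every* strategy and publication rule, because $SW$ has the same law as $W$. In a randomized trial, a data custodian would subtract $m$ from the treated outcomes and multiply all outcomes by $S$. Concealment is unnecessary if behavior depends only on the oriented results. One example is the one-sided model of Cai, Pernoud and Xu (2026), with the journal announcing $S$ as the side it favors.

**Assumption 4 (Responsiveness).** There are known $d_0>0$ and $\eta\in(0,1]$ such that, at every stage and for all $d\ge d_0$,
$$H(d):=\tfrac12\big[P_+(d)-P_-(d)\big]-\tfrac12\big[P_+(-d)-P_-(-d)\big]\ \ge\ \eta.$$

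Some condition of this kind is needed, since reports that ignore the data reveal nothing. The assumption leaves behavior at effects smaller than $d_0$ unrestricted.

For example, suppose that a first estimate significant at critical value $t$ is always published with its sign, and that researchers otherwise do anything at all, including fabrication. Then Assumption 4 holds with $d_0=2t\sigma$ and $\eta=2\Phi(t)-1$. In the one-sided model of Cai, Pernoud and Xu, $P_+(d)\to1$ and $P_+(-d)\le n^*\Phi(-d/\sigma)\to0$ as $d\to\infty$. There the assumption holds for any $\eta<1/2$ and large enough $d_0$.

Let $D_n$ be the direction of the $n$-th published paper relative to its own null, that is, $S$ times its oriented sign.

**Theorem 4.** *Suppose that Assumptions 3 and 4 hold. Take any $R>d_0/\eta$, set $\hat\theta_0=0$, and update*
$$\hat\theta_n=\Pi\Big(\hat\theta_{n-1}+\frac{R}{\eta\,n}D_n\Big).$$
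*Then, with $C=C(L,R,d_0,\eta)$,*
$$\big[\mathbb E(\hat\theta_N-\theta)^2\big]^{1/2}\le\frac{R}{\eta\sqrt N}+\frac CN.$$
*The interval $\hat\theta_N\pm zR/(\eta\sqrt N)$ has asymptotic coverage at least $1-2\Phi(-z)$, uniformly over $\theta$ and all such environments.*

*Proof.* See Appendix A.6.

The random orientation makes the expected response an odd function of $\theta-m$. Averaging over the null then cancels the unknown response to small effects. The rate is optimal, since it cannot be improved even for honest researchers. Unlike in Theorem 3, I do not claim that the constant is optimal.

## 5 Conclusion

A literature can learn an effect at the parametric rate even when its researchers p-hack in unknown ways and its journals demand significance. To guarantee this, the null must move. Under two-sided, monotone behavior, testing against the consensus is asymptotically minimax and costs at most a factor of $\pi/2$. Randomization extends the rate to directional and fully adaptive behavior.

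These results concern the design of future research and do not repair papers already tested against zero. They also assume that specifications estimate a common effect, and Proposition 2 shows that no choice of nulls removes a bias they all share. Individual papers remain exaggerated, and many may be false positives, even as the consensus built from them converges to the truth.

## Appendix A: Proofs of Main Results

Rescale so that $\sigma=1$, and write $\tau=\tau_\alpha$ and $\kappa=\kappa_\alpha$. The constant $C$ may change from line to line. It never depends on $\theta$, $n$, $N$ or the environment.

### A.1 Proof of Proposition 1

Both strategies treat the two signs alike, so $q$ is odd. Let $Z_j^\pm=\max_{a\le j}(\pm Z_a)$. Call a set of result vectors *increasing* if its indicator is nondecreasing in every coordinate.

(a) Put $h_{n^*}=-\infty$ and
$$F_j=\{Z_j^+\ge h_j,\ \ Z_j^+>Z_j^-,\ \ Z_i^-<h_i\text{ for all }i<j\}.$$
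If the researcher stops at $j$ and submits a positive result, then $F_j$ holds. Conversely, on $F_j$ she stops at some $i\le j$. If $i=j$, her result is positive. If $i<j$, then $Z_i^+\ge h_i>Z_i^-$ and $h_i\ge h$, so her result is positive and significant.

Hence the events "positive" and "positive and significant" are
$$A_1=\bigcup_jF_j,\qquad A_2=\bigcup_j\big(F_j\cap\{Z_j^+\ge h\}\big).$$
Both are increasing. Therefore
$$q=\delta^{-1}(1_{A_1}-1_{-A_1})+(1-\delta^{-1})(1_{A_2}-1_{-A_2})$$
is nondecreasing.

(b) Let $p(|z|)$ be the publication probability. The positive part of $q$ is $q_+=p(Z_{n^*}^+)$ on $\{Z_{n^*}^+>Z_{n^*}^-\}$ and zero elsewhere. It is nondecreasing, and hence so is $q(y)=q_+(y)-q_+(-y)$. ∎

### A.2 Proof of Theorem 1

Let $\lambda(y)=\phi(y)/\Phi(-y)$, so that $\kappa=\lambda(\tau)$. Sampford (1953) shows that $0<\lambda'<1$ and $\lambda''>0$ on $\mathbb R$. For all real $x$ and $r$,
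$$\log\frac{\Phi(x-r)}{\Phi(-x-r)}=\int_{-x}^{x}\lambda(r+y)\,dy.\tag{3}$$
For $x\ge0$, the right side increases in $r$, and by convexity it is at least $2x\lambda(r)$. This proves the displayed inequality in the theorem.

Let $\gamma$ be the law of $W$. The Gaussian isoperimetric inequality (Borell, 1975; Sudakov and Tsirelson, 1978) states that the $x$-neighborhood of a Borel set $B$ has measure at least $\Phi(\Phi^{-1}(\gamma(B))+x)$.

Fix a type and $w_0\in(0,1)$. For $d\in\mathbb R$, define
$$B_d=\big\{w:\ q\big((d+\langle v_a,w\rangle)_a\big)>w_0\big\}.$$
If $|w'-w|\le x$, then $d+x+\langle v_a,w'\rangle\ge d+\langle v_a,w\rangle$ for every $a$. By Assumption 2, $B_{d+x}$ therefore contains the $x$-neighborhood of $B_d$.

By Assumption 1, the sets $B_0$ and $-B_0$ are disjoint. They have equal measure, and $q\neq0$ on both when $d=0$. Thus $\gamma(B_0)\le\alpha/2$.

If $\gamma(B_0)>0$, write $\gamma(B_0)=\Phi(-r)$ with $r\ge\tau$. Applying isoperimetry to $B_0$ and to $B_{-x}$ gives
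$$\gamma(B_x)\ge\Phi(x-r),\qquad \gamma(B_{-x})\le\Phi(-x-r).$$
By the monotonicity of (3) in $r$,
$$\gamma(B_x)\ \ge\ \frac{\Phi(x-\tau)}{\Phi(-x-\tau)}\ \gamma(B_{-x}).$$
If $\gamma(B_0)=0$, this also holds, because $B_{-x}\subseteq B_0$.

Let $Q(d)$ be the probability that the type publishes a positive result when $\theta-m=d$. Then $Q(d)=\int_0^1\gamma(B_d)\,dw_0$, so
$$Q(x)\ \ge\ \frac{\Phi(x-\tau)}{\Phi(-x-\tau)}\ Q(-x)\qquad\text{for }x\ge0.\tag{4}$$
By Assumption 1 and the symmetry of $W$, the type publishes a negative result with probability $Q(-d)$. Inequality (4) is preserved by averaging over types, and conditioning on publication leaves the odds unchanged. ∎

### A.3 Proof of Theorem 2

The next lemma underlies both lower bounds. Define the odd function
$$u(x)=\tfrac12\log\frac{\Phi(x-\tau)}{\Phi(-x-\tau)}.$$
For $s\in(0,1)$ and $B\ge1$, the *sign experiment* generates reports as follows. Given the past and $m_n$, the direction $D_n\in\{-1,1\}$ has mean $\tanh u((\theta-m_n)/s)$. The reported estimate is $D_n\Delta_n$ and the reported standard error is $1$. The $\Delta_n$ are fresh independent draws from the Rayleigh density $f(y)=yB^{-2}e^{-y^2/(2B^2)}$ on $y>0$, so they carry no information about $\theta$.

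**Lemma 1.** *For each $s$ and $B$, there is an environment in $\mathcal E_\alpha$ with one fixed population such that, for every $\theta$ and every policy, the joint law of the first $N$ reports and the policy's randomization is within total variation distance $CN/B$ of its law in the sign experiment. The constant $C$ does not depend on $s$ or $B$.*

*Proof.* **Step 1: The population.** Let $r=\sqrt{1-s^2}$. Draw $J$ from the geometric distribution on $\{1,2,\dots\}$ with success probability $r^2/B^2$. A researcher of type $J$ has noise $(\xi,W')\in\mathbb R\times\mathbb R^{2J}$. With $d=\theta-m$, her menu consists of a baseline and one variant for each unit vector $v\in\mathbb R^{2J}$:
$$Y_0=d+s\xi,\qquad Y_v=d+s\xi+r\langle v,W'\rangle.$$
She reports the largest variant if $Y_0>s\tau$, reports the smallest if $Y_0<-s\tau$, and otherwise abandons the project. Each variant has standard error $1$.

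A report is published if and only if it is significant at a fixed critical value $t$. Thus
$$q=1\{Y_0>s\tau,\ \max_vY_v\ge t\}-1\{Y_0<-s\tau,\ \min_vY_v\le-t\}.$$
This function is odd and nondecreasing, and its level is at most $\mathbb P(|\xi|>\tau)=\alpha$.

**Step 2: One report.** Put $\Delta=r|W'|$. Then $\Delta^2$ is a geometric sum of independent exponential variables of mean $2r^2$. It is therefore exponential with mean $2B^2$, and $\Delta$ has density $f$. It is independent of $\xi$.

The event $G=\{|Y_0|>s\tau\}$ has probability at least $\alpha$. Given $G$, the direction $D=\operatorname{sgn}Y_0$ has mean $\tanh u(d/s)$, and the report is
$$\hat X=\theta+s\xi+D\Delta.$$
This report is published whenever $\Delta\ge t$. Conditioning further on publication therefore changes its law by at most $\mathbb P(\Delta<t)\le t^2/(2B^2)$ in total variation.

Shifting $\Delta$ by $a$ changes its law by at most $\frac{|a|}2\int|f'|=|a|\max f\le|a|/B$. Conditioning on $\xi$, it follows that the laws of $\hat X$ and $D\Delta$ given $G$ differ by at most
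$$\frac{\mathbb E(|\theta+s\xi|\mid G)}{B}\le\frac{L+1/\alpha}{B}.$$
Both bounds are uniform in $m$, $\theta$ and $s$. Coupling the two experiments one stage at a time proves the lemma. ∎

Since the loss is at most $4L^2$, the mean squared errors in the two experiments differ by at most $CN/B$.

**Proof of (a).** Fix $B$ and let $\theta$ be uniform on $[-L,L]$. In the sign experiment, condition on the policy's randomization and on $\Delta_1,\dots,\Delta_N$. Only finitely many nulls can then occur, and almost every $\theta$ differs from all of them. As $s\to0$, the probability that $D_n=\operatorname{sgn}(\theta-m_n)$ for all $n\le N$ tends to one.

In this noiseless limit, a repeated null returns the same answer. The estimate is thus determined by at most $k$ binary answers and takes at most $2^k$ values. Hence $\mathbb P(|\hat\theta_N-\theta|\le y)\le2^ky/L$, and the mean squared error is at least
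$$\int_0^{L2^{-k}}2y\,(1-2^ky/L)\,dy=\frac{L^2}{3\cdot4^k}.$$
By dominated convergence and Lemma 1, the worst-case risk over $\mathcal E_\alpha$ is at least $L^2/(3\cdot4^k)-CN/B$. Let $B\to\infty$.

**Proof of (b).** Choose $a>0$ such that $\tanh(\kappa_1\ell/4)\ge a\ell$ on $[0,2L]$. The policy has $J$ phases. Phase $j$ starts from an interval $I_j$ of length $\ell_j=2L(3/4)^{j-1}$, with $I_1=[-L,L]$. Its midpoint serves as the null for
$$n_j=\big\lceil 2(J+1-j)/(a\ell_j)^2\big\rceil$$
papers. If the sum of their directions is positive, delete the lowest quarter of $I_j$. Otherwise delete the highest quarter. The estimate is the midpoint of $I_{J+1}$, and any remaining papers reuse the last null.

Phase $j$ can delete $\theta$ only if $\theta$ is at least $\ell_j/4$ from the null. By (1) and the Azuma–Hoeffding inequality, deletion has conditional probability at most $\exp(-n_ja^2\ell_j^2/2)\le2^{-(J+1-j)}$. If it occurs, the final error is at most $\ell_j$. The mean squared error is therefore at most
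$$\ell_{J+1}^2\Big(1+\sum_{i\ge1}(16/9)^i\,2^{-i}\Big)=36L^2(9/16)^J.$$
The phases use at most $J+2(a\ell_{J+1})^{-2}\sum_{i\ge1}i(9/16)^i\le C_0(16/9)^J$ papers, for a constant $C_0$. Take the largest $J\le k$ with $C_0(16/9)^J\le N$, or $J=0$ if there is none. Then either $J=k$ or $(9/16)^J\le C/N$. ∎

### A.4 Proof of Theorem 3

The usual central limit theorem for stochastic approximation assumes a fixed, smooth response function. Here the response may change at every stage, and only a lower bound on it is known. The following lemma handles this case.

**Lemma 2.** *Let $c>0$. Let $g:[0,2L]\to[0,1]$ be continuous and positive on $(0,2L]$, with $|cg(x)-x|\le Kx^3$. Suppose that $\hat\theta_0=0$ and $\hat\theta_n=\Pi(\hat\theta_{n-1}+cD_n/n)$, where $D_n\in\{-1,1\}$ and*
$$\mathbb E\big[\operatorname{sgn}(\theta-\hat\theta_{n-1})D_n\mid\text{past}\big]\ge g(|\theta-\hat\theta_{n-1}|).$$
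*Then $[\mathbb E(\hat\theta_N-\theta)^2]^{1/2}\le c/\sqrt N+C/N$, where $C=C(c,g,L)$. Moreover,*
$$\limsup_{N\to\infty}\ \sup\ \mathbb P\big(|\hat\theta_N-\theta|>zc/\sqrt N\big)\le2\Phi(-z),$$
*where the supremum is over all $\theta$ and all such processes.*

*Proof.* **Step 1: Removing excess drift.** Put $x_n=|\theta-\hat\theta_n|$ and $\tilde D_n=\operatorname{sgn}(\theta-\hat\theta_{n-1})D_n$. Using auxiliary randomization, change $\tilde D_n$ from $1$ to $-1$ with a suitable conditional probability. This yields $\epsilon_n\in\{-1,1\}$ with $\epsilon_n\le\tilde D_n$ and conditional mean exactly $g(x_{n-1})$.

Projection does not increase the error, and $|x-a|\le x+a$ for $x,a\ge0$. Hence
$$x_n\le|x_{n-1}-c\tilde D_n/n|\le|x_{n-1}-c\epsilon_n/n|.\tag{5}$$

**Step 2: Sixth moments.** Let $\nu\ge6$ be even, and expand the $\nu$-th power of the right side of (5). With $x=x_{n-1}$, the terms of order two and higher total at most $C(n^{-2}x^{\nu-2}+n^{-\nu})$. By Young's inequality, this is at most $x^\nu/n+Cn^{-1-\nu/2}$. Therefore
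$$\mathbb Ex_n^\nu\le\Big(1+\frac1n\Big)\mathbb Ex_{n-1}^\nu-\frac\nu n\,\mathbb E\big[x_{n-1}^{\nu-1}\,cg(x_{n-1})\big]+\frac C{n^4}.\tag{6}$$

A bounded nonnegative sequence with $a_n\le(1-4/n)a_{n-1}+Cn^{-4}$ satisfies $a_n\le C'n^{-3}$. This follows by induction from $1-4/n\le(1-1/n)^4$.

The assumptions on $g$ give $\rho>0$ and $\bar x>0$ such that $cg(x)\ge\rho x$ on $[0,2L]$ and $cg(x)\ge5x/6$ on $[0,\bar x]$. First apply (6) with $\nu\ge5/\rho$. This gives $\mathbb Ex_n^\nu\le Cn^{-3}$, and hence $\mathbb P(x_n>\bar x)\le Cn^{-3}$. Next apply (6) with $\nu=6$, using
$$\mathbb E\big[x_{n-1}^5\,cg(x_{n-1})\big]\ge\tfrac56\,\mathbb Ex_{n-1}^6-(2L)^6\,\mathbb P(x_{n-1}>\bar x).$$
The same recursion results, so $\mathbb Ex_n^6\le Cn^{-3}$.

**Step 3: Comparison with a martingale.** Define
$$T_n=nx_n,\qquad r_n=x_{n-1}-cg(x_{n-1}),\qquad \zeta_n=c\,\big(g(x_{n-1})-\epsilon_n\big).$$
The $\zeta_n$ are martingale differences with $|\zeta_n|\le2c$ and conditional variance $c^2(1-g(x_{n-1})^2)$. By Step 2,
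$$\sum_n\|r_n\|_2\le K\sum_n(\mathbb Ex_{n-1}^6)^{1/2}\le C.$$
Multiplying (5) by $n$ gives $T_n\le|T_{n-1}+\zeta_n|+|r_n|$.

Define a martingale by $M_0=0$ and $M_n=M_{n-1}+\operatorname{sgn}(M_{n-1})\zeta_n$. Then $|M_n|\ge|M_{n-1}|+\zeta_n$. I claim that
$$T_n\le|M_n|+2c+\sum_{j\le n}|r_j|.\tag{7}$$
This holds for $n=0$. If $T_{n-1}+\zeta_n<0$, then $T_n\le|\zeta_n|+|r_n|\le2c+|r_n|$. Otherwise $T_n\le T_{n-1}+\zeta_n+|r_n|$, and (7) follows from the induction hypothesis.

Since $\mathbb EM_N^2\le c^2N$, inequality (7) gives $\|T_N\|_2\le c\sqrt N+C$. This is the first assertion.

For the second, take any sequence of values of $\theta$ and processes, indexed by $N$. The increments of $M_N/(c\sqrt N)$ are bounded by $2/\sqrt N$. By Step 2, the sum of their conditional variances tends to one in probability. Under these two conditions, the martingale central limit theorem (Hall and Heyde, 1980, Section 3.2) gives $M_N/(c\sqrt N)\Rightarrow\mathcal N(0,1)$. The other terms in (7) are bounded in $L^2$. As the sequence was arbitrary, the bound is uniform. ∎

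**Proof of (a) and (b).** By (1), Lemma 2 applies with $g(x)=\tanh(\kappa x)$, $c=1/\kappa$ and $K=\kappa^2/3$.

For part (c), it remains to show that no null is more informative than the true value.

**Lemma 3.** *For all $x$, $0<u'(x)\le\kappa\cosh u(x)$.*

*Proof.* Let $\mu(y)=\lambda(y)-y$. Then $\lambda'=\lambda\mu$, so $\mu>0$. Differentiating twice more gives
$$\lambda'''=(\lambda+\mu)\lambda''-2\lambda'(1-\lambda').$$
Since $\lambda+\mu\ge2\sqrt{\lambda'}$, at any local maximum of $\lambda''$ we have
$$\lambda''\le\sqrt{\lambda'}\,(1-\lambda')\le\frac2{3\sqrt3}.$$
The function $\lambda''$ is positive and integrable, so every point has points with smaller values on both sides. Each value is therefore bounded by the value at some local maximum. Thus $\lambda''\le2/(3\sqrt3)<(2/\pi)^{3/2}\le\kappa^3$ everywhere.

By (3), Taylor's theorem and $|u(x)|\ge\kappa|x|$,
$$0<u'(x)=\frac{\lambda(\tau+x)+\lambda(\tau-x)}2\le\kappa+\frac{\kappa^3x^2}2\le\kappa\cosh(\kappa x)\le\kappa\cosh u(x).\qquad∎$$

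**Proof of (c).** In the sign experiment, condition on the policy's randomization and on the $\Delta_n$. With $x=(\theta-m_n)/s$, the conditional Fisher information of $D_n$ about $\theta$ is
$$\frac{u'(x)^2}{s^2\cosh^2u(x)}\le\frac{\kappa^2}{s^2},$$
by Lemma 3. The stagewise scores are martingale differences, so the information $I_N(\theta)$ in $(D_1,\dots,D_N)$ is at most $N\kappa^2/s^2$.

The van Trees inequality (Gill and Levit, 1995) applies to a smooth model and a smooth prior density that vanishes at the endpoints. It bounds the Bayes mean squared error below by $(\mathbb EI_N(\theta)+I_0)^{-1}$, where $I_0$ is the Fisher information of the prior. Here the sample space is finite and the likelihood is smooth and positive. The prior $L^{-1}\cos^2(\pi\theta/(2L))$ has $I_0=\pi^2/L^2$.

By Lemma 1, the worst-case risk over $\mathcal E_\alpha$ is at least
$$\big(N\kappa^2/s^2+\pi^2/L^2\big)^{-1}-CN/B.$$
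Let $B\to\infty$ and $s\to1$. ∎

### A.5 Proof of Proposition 2

Take any fixed population. The case $\theta=b$ with $-b$ added to all estimates generates the same reports as the case $\theta=-b$ with $b$ added. The two mean squared errors therefore average at least $b^2$.

For the upper bound, put $r=b+(\log\Gamma)/(2\kappa)$ and suppose that $d=\theta-m_n>r$. Let $Q$ be the nondecreasing function from Appendix A.2 for the unmodified type. The modified type publishes a positive result with probability at least $Q(d-b)/\Gamma$, and a negative result with probability at most $Q(b-d)$. By (3) and (4), the odds of the correct direction are at least $e^{2\kappa(d-r)}$. The case $d<-r$ is symmetric.

Let $y_n=(|\theta-\hat\theta_n|-r)_+$. The function $e\mapsto(|e|-r)_+^2$ has a 2-Lipschitz derivative, so
$$\mathbb E[y_n^2\mid\text{past}]\le y_{n-1}^2-\frac2{\kappa n}\,y_{n-1}\tanh(\kappa y_{n-1})+\frac1{\kappa^2n^2}.$$
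The last term is summable. By the almost-supermartingale theorem of Robbins and Siegmund (1971), almost surely $y_n$ converges and $\sum_nn^{-1}y_{n-1}\tanh(\kappa y_{n-1})<\infty$. The limit must be zero. ∎

### A.6 Proof of Theorem 4

Condition on the past and put $e=\theta-\hat\theta_{n-1}$. The formula in Assumption 4 defines an odd function $H$ on $\mathbb R$ with $|H|\le1$.

For one arriving researcher, let $V$ be the direction of her paper if it is published, and let $V=0$ otherwise. Averaging over $S$ gives $\mathbb E[V\mid U]=H(e-U)$. Averaging over $U$ and using oddness gives, with $x=|e|$,
$$\operatorname{sgn}(e)\,\mathbb EV=\frac1{2R}\int_{x-R}^{x+R}H(y)\,dy=\frac1{2R}\int_{|R-x|}^{R+x}H(y)\,dy.$$
The last interval has length $2\min(x,R)$, and its part below $d_0$ has length at most $(d_0-|R-x|)_+$. We have $H\ge-1$ on that part and $H\ge\eta$ on the rest. Hence
$$\operatorname{sgn}(e)\,\mathbb EV\ \ge\ g(x):=\frac{2\eta\min(x,R)-(1+\eta)(d_0-|R-x|)_+}{2R}.$$

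The function $g$ is continuous and at most one. Since $\eta R>d_0$, we have $g(R)>0$. On $[0,R]$, $g$ is concave with $g(0)=0$, and $g(x)\ge g(R)$ for $x\ge R$. Thus $g(x)>0$ for all $x>0$. Finally, $g(x)=\eta x/R$ for $x\le R-d_0$, so the cubic bound in Lemma 2 holds with $c=R/\eta$.

Because $R>d_0$, Assumption 4 implies $\mathbb P(V\neq0)>0$. The direction $D_n$ has the law of $V$ given $V\ne0$. Therefore
$$\mathbb E[\operatorname{sgn}(e)D_n\mid\text{past}]=\frac{\operatorname{sgn}(e)\,\mathbb EV}{\mathbb P(V\neq0)}\ge g(x).$$
Both claims now follow from Lemma 2. ∎
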